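\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fw}{\mathfrak w}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\R}{\mathbb R}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\al}{\alpha}
\newcommand{\ph}{\varphi}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Aut}{\operatorname{Aut}}
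\newcommand{\lead}{\operatorname{lt}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Cartan connections for algebraic structure groups]
{Canonical Cartan connections for filtered G--structures with
algebraic structure group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A filtered G--structure of finite type is known to determine a
canonical Cartan connection if its model admits a normalization
condition that is invariant under the isotropy group. We obtain a
result without this hypothesis, valid for all algebraic structure
groups. Every such structure on a manifold $M$ determines a canonical
Cartan connection over a natural bundle $\tilde M\to M$ whose fibers
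are diffeomorphic to vector spaces, and this gives an equivalence of
categories. The connection has values in the Tanaka prolongation. Its
structure algebra is a parabolic subalgebra in the quotient of the
prolongation by its nilradical.

For filtrations generated by a distribution, $\tilde M=M$ if and only
if the structure group is reductive. We prove that these are also
exactly the cases in which a normalization condition in the sense of
Morimoto and \v Cap exists. For classical G--structures with
non--reductive algebraic group, there is no natural Cartan connection
of the corresponding type over $M$ at all.
\end{abstract}

\subjclass[2020]{53B15, 53C10, 53C15, 58A30, 17B70}
\keywords{Cartan connection, filtered G--structure, Tanaka
prolongation, normalization condition, Levi decomposition}

\maketitle

\section{Introduction}\label{s1}

There are two classical solutions to the equivalence problem for
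geometric structures on filtered manifolds. Both start from a nilpotent
graded Lie algebra $\fm$ and a group $G_0$ of automorphisms of $\fm$
for which the Tanaka prolongation $\fg$ is finite dimensional. The
first, due to N.~Tanaka \cite{Ta70}, attaches to each filtered
$G_0$--structure a tower of bundles with a $\fg$--valued absolute
parallelism on top, see \cite{Zel,HM} for modern treatments. It always
applies, but in general the tower is not a principal bundle. The second
produces a Cartan connection of type $(\fg,P)$, where $P$ corresponds
to the non--negative part $\fp$ of $\fg$. This is a much richer
structure, since every representation of $P$ then defines a natural
vector bundle and the curvature is a section of such a bundle. Tanaka
constructed these connections for simple $\fg$ in \cite{Ta79}, and they
are the foundation of parabolic geometry \cite{CS}.

Beyond the semisimple case, the general existence theorems are
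conditional. T.~Morimoto's theorem \cite[Theorem 3.10.1]{Mor} assumes
his condition (C), which asks for a $P$--invariant complement to the
coboundaries among the two--cochains of positive degree. A.~\v Cap
calls such a complement a normalization condition. Assuming that one
exists, he proves in \cite[Theorem 4.12]{Cap} that filtered
$G_0$--structures and regular normal Cartan geometries form equivalent
categories. The work of Alekseevsky and David \cite{AD} assumes an
inner product which yields such a complement, and the recent existence
theorem of Hong and Morimoto \cite{HM} again assumes condition (C). The
hypothesis is clear if $P=G_0$ acts completely reducibly, compare
\cite{Kru}. Otherwise it has been checked family by family, for
instance for ODEs in \cite{CDT}. It can fail: Day, Doubrov and Zelenko
\cite{DDZ1} found a series of symbols of rank two distributions which
have no normalization condition. For rank two distributions they also
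showed that a Cartan connection exists over a larger manifold, the
symplectification.

\medskip

The purpose of this article is to prove an unconditional version of
\cite[Theorem 4.12]{Cap} for algebraic groups $G_0$, and to determine
exactly when the original hypothesis holds. Algebraic groups include
$\Aut_{\gr}(\fm)$ and the stabilizers in it of any collection of
tensors and subspaces. In fact we only need that $G_0$ has a Levi
decomposition, see Definition \ref{def-levi}. The results are as
follows.

\smallskip\noindent
$\bullet$ \emph{Canonical Cartan connections always exist over a
natural bundle with contractible fibers.} Let $\fn$ be the nilradical
of $\fg$ and put $d=\dim(\fn\cap\fp)$. There is a closed subgroup
$Q\subset P$ whose Lie algebra maps isomorphically onto a parabolic
subalgebra of $\fg/\fn$. Every filtered $G_0$--structure on $M$
determines a bundle $\tilde M\to M$ with fiber $\R^d$ and a normal
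Cartan geometry of type $(\fg,Q)$ on $\tilde M$. This is an equivalence
onto a full subcategory of the Cartan geometries of that type
(Theorem \ref{thm-main}). It follows from Theorem \ref{thm-equiv},
which holds for any $G_0$ and asks for invariance of the normalization
only under a suitable subgroup $Q$. For $Q=P$, the latter covers all
types of structures treated in \cite{Cap}.

\smallskip\noindent
$\bullet$ \emph{Condition {\rm (C)} is equivalent to reductivity.}
Suppose that $\fm$ is generated in degree $-1$. Then a $P$--invariant
normalization condition exists if and only if $G_0$ acts completely
reducibly on $\fm$, and this holds if and only if $d=0$
(Theorem \ref{thm-red}). So for all such groups the Cartan connection
lives over $M$ itself, while for all other algebraic groups the
theorems of Morimoto and \v Cap do not apply.

\smallskip\noindent
$\bullet$ \emph{In general one has to leave $M$.} For classical
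G--structures of finite type with non--reductive algebraic structure
group, no natural construction that depends smoothly on parameters
gives a Cartan connection of type $(\fg,P)$
(Theorem \ref{thm-classical}). In particular, nonlinear or differential
normalizations do not help. For filtrations of depth at least two we
only exclude linear normalization conditions, and we do not claim that
a positive $d$ is the least possible fiber dimension.

\medskip

The scheme of modifying an arbitrary connection degree by degree, and
of removing the remaining freedom by bundle automorphisms, is taken
from \cite{Cap} and \cite[Section 3.1]{CS}. It does not apply directly
over $\tilde M$, because the fibers of $\tilde M\to M$ have
non--negative degrees. Derivatives along them are not of higher order,
so the normalization equations are differential equations. We solve
them among functions which are polynomial along the fibers, using a
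filtration that combines homogeneity and polynomial degree. Tanaka's
parallelism can be made equivariant for a completely reducible subgroup
of $G_0$ by choosing invariant complements, so the gain over that
construction is equivariance for the part of $Q$ of positive degree.
The idea of obtaining invariant complements from an inner product comes
from \cite[Proposition 3.10.1]{Mor}, and we use it in the form given in
\cite{CDT}. Levi decompositions of prolongations with reductive degree
zero part have been studied by Marini, Medori and Nacinovich
\cite{MMN}, and in that case our Section \ref{s2.3} is close to their
structure theory.

Section \ref{s2} recalls the graded model and constructs the subgroup
$Q$. Section \ref{s3} contains the algebraic results on normalization
conditions and ends with examples. In Section \ref{s4} we set up the
calculus of weights, prove existence and uniqueness of normal
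connections, and deduce the main theorems.

\section{Graded models and factorizations}\label{s2}

We first collect the facts on Tanaka prolongation and on regular Cartan
geometries that will be needed. Then we describe the subgroups of $P$
which can serve as structure groups, and show that a Levi decomposition
of $G_0$ provides one. For a graded vector space $E=\oplus_jE_j$ we
write $E^\ell=\oplus_{j\geq\ell}E_j$. Spaces of multilinear maps
between graded spaces are graded by homogeneity.

\subsection{The Tanaka model}\label{s2.1}
Fix a non--zero real graded Lie algebra
$\fm=\fg_{-\mu}\oplus\dots\oplus\fg_{-1}$ of finite dimension, and a
Lie group $G_0$ with an infinitesimally injective homomorphism
$G_0\to\Aut_{\gr}(\fm)$. We call $\fm$ \emph{fundamental} if it is
generated by $\fg_{-1}$. This is assumed only where stated.

A \emph{filtered $G_0$--structure} on $M$ consists of a filtration
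$TM=T^{-\mu}M\supset\dots\supset T^{-1}M$ compatible with the Lie
bracket, a principal $G_0$--bundle $\cG_0\to M$, and for each point of
$\cG_0$ over $x$ a \emph{frame}, i.e.\ an isomorphism
$\fm\to\gr(T_xM)$ of graded Lie algebras, depending smoothly and
equivariantly on the point. Morphisms are principal bundle maps which
cover filtration preserving local diffeomorphisms and respect the
frames.

The \emph{Tanaka prolongation} $\fg=\oplus_i\fg_i$ is the graded Lie
algebra with non--positive part $\fm\rtimes\fg_0$ which is
characterized by the following properties.
\begin{itemize}
\item[(T1)] If $Z\in\fg^0$ and $[Z,\fm]=0$, then $Z=0$.
\item[(T2)] $H^1(\fm,\fg)_\ell=0$ for all $\ell>0$.
\end{itemize}
\emph{Throughout, $(\fm,G_0)$ is assumed to be of finite type}, which
means that $\dim\fg<\infty$. The group $G_0$ acts on $\fg$ by graded
automorphisms. By (T1) there are $G_0$--equivariant inclusions
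\begin{equation}\label{incl}
\fg_i\hookrightarrow\textstyle\bigoplus_{j<0}\fg_j^*\otimes\fg_{i+j}
\qquad(i\geq0).
\end{equation}
If $\fm$ is fundamental, then already
$\fg_i\to\fg_{-1}^*\otimes\fg_{i-1}$ is injective. Put $\fp=\fg^0$ and
$\fp_+=\fg^1$, let $P_+$ be the simply connected group with Lie algebra
$\fp_+$, and put $P=G_0\ltimes P_+$. We write $\Ad$ for the action of
$P$ on $\fg$.

Let $Q\subset P$ be a closed subgroup. A \emph{Cartan geometry of type
$(\fg,Q)$} is a principal $Q$--bundle $\cG$ with a $Q$--equivariant
absolute parallelism $\om\in\Omega^1(\cG,\fg)$ which reproduces the
generators of fundamental vector fields. Morphisms are principal bundle
maps which pull back one connection to the other. The curvature is
$K^\om=d\om+\frac12[\om,\om]$, and the \emph{curvature function}
$\ka^\om(X,Y)=K^\om(\om^{-1}(X),\om^{-1}(Y))$ is a $Q$--equivariant map
$\cG\to L(\Lambda^2(\fg/\fq),\fg)$.

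A geometry $(p:\cG\to M,\theta)$ of type $(\fg,P)$ is \emph{regular} if
$\ka^\theta$ has only components of positive degree. It then has an
\emph{underlying} filtered $G_0$--structure on $\cG/P_+$. Here $T^iM$
is the projection of $\theta^{-1}(\fg^i)$, and the frames are induced
by the maps $\theta^{-1}(\fg^i)\to\fg^i/\fg^{i+1}$ for $i<0$. Two
regular connections on $\cG$ have the same underlying structure if and
only if their difference is homogeneous of degree $\geq1$. For these
facts see Theorem 2.9 and Proposition 4.3 of \cite{Cap}. The next lemma
is also known, compare \cite{AD} and the proof of
\cite[Theorem 4.12]{Cap}.

\begin{lemma}\label{lem-ref}
(1) Every filtered $G_0$--structure underlies a regular Cartan geometry
of type $(\fg,P)$.

(2) If $\cG$ and $\cG'$ are principal $P$--bundles, then each principal
bundle map $\cG/P_+\to\cG'/P_+$ lifts to a principal bundle map
$\cG\to\cG'$.
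\end{lemma}
\begin{proof}
(1) A splitting $TM\cong\gr(TM)$ of the filtration and a principal
connection together define an equivariant
$(\fm\oplus\fg_0)$--valued parallelism on $\cG_0$. It extends uniquely
to a Cartan connection $\theta$ on $\cG_0\times_{G_0}P$. For lifts
$\xi,\eta$ to $\cG_0$ of sections of $T^iM$ and $T^jM$, the value
$K^\theta(\xi,\eta)$ is congruent to
$[\theta(\xi),\theta(\eta)]-\theta([\xi,\eta])$ modulo $\fg^{i+j+1}$.
Since frames are Lie algebra homomorphisms, $\theta$ is regular.

(2) As $P/G_0$ is diffeomorphic to a vector space, $\cG$ has a
reduction to $G_0$. This maps isomorphically onto $\cG/P_+$, so
$\cG\cong(\cG/P_+)\times_{G_0}P$ over $\cG/P_+$. The same holds for
$\cG'$, and we take the induced map of associated bundles.
\end{proof}

We will use that (T2) passes to larger subalgebras.

\begin{lemma}\label{lem-H1}
If $\fb\subset\fg$ is a graded subalgebra containing $\fm$, then
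$H^1(\fb,\fg)_\ell=0$ for all $\ell>0$.
\end{lemma}
\begin{proof}
Let $c$ be a cocycle of degree $\ell>0$. By (T2) we may subtract a
coboundary and assume that $c|_{\fm}=0$. Suppose that $i\geq0$ and that
$c$ vanishes on $\fb_j$ for all $j<i$. For $A\in\fb_i$ and $X\in\fm$ we
get $[X,c(A)]=[A,c(X)]+c([X,A])=0$, so $c(A)=0$ by (T1). Hence $c=0$ by
induction.
\end{proof}

\subsection{Factorizations}\label{s2.2}

\begin{definition}\label{def-fact}
A \emph{factorization} of $P$ is a decomposition $P=V\rtimes Q$ into
closed subgroups with graded Lie algebras $\fv$ and $\fq$ such that
\begin{itemize}
\item[(i)] the normal subgroup $V$ is connected;
\item[(ii)] $\fa:=\fm\oplus\fv$ is a subalgebra of $\fg$, and $\ad(X)$
is nilpotent on $\fg$ for all $X\in\fa$.
\end{itemize}
The \emph{trivial factorization} is given by $V=\{e\}$ and $Q=P$.
\end{definition}

For any factorization, $\fg=\fa\oplus\fq$ and $\fa$ is nilpotent. By
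(T1), $V$ covers the connected unipotent group $\Ad(V)$, which is
simply connected. Hence $\exp:\fv\to V$ is a diffeomorphism, and $P/Q$
is diffeomorphic to $\fv$.

\subsection{Levi decompositions}\label{s2.3}

\begin{definition}\label{def-levi}
A \emph{Levi decomposition} of $G_0$ is a decomposition
$G_0=U\rtimes R$ into closed subgroups, where $U$ is connected, normal
and acts on $\fm$ by unipotent maps, while $R$ acts completely
reducibly on $\fm$.
\end{definition}

We need three classical results on real linear groups.
\begin{itemize}
\item[(A1)] Tensor products of finite dimensional completely reducible
representations of any group are completely reducible \cite{Che}.
\item[(A2)] A real algebraic linear group is the semidirect product of
its largest normal unipotent subgroup, which is connected, and a
completely reducible algebraic subgroup. The latter can be chosen to
contain any given completely reducible subgroup \cite{Mos56}.
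\item[(A3)] If $T\subset H$ are completely reducible real algebraic
linear groups, then there is a positive definite inner product for
which both are closed under taking adjoints, see \cite{Mos55} and
\cite[Theorem 1.9]{BHC}.
\end{itemize}
By (A2), every algebraic subgroup of $\Aut_{\gr}(\fm)$ has a Levi
decomposition. So has every $G_0$ which acts completely reducibly,
whether it is algebraic or not. From now on $\fn$ denotes the
nilradical of $\fg$, i.e.\ its largest nilpotent ideal.

\begin{prop}\label{prop-levi}
Let $G_0=U\rtimes R$ be a Levi decomposition. Then there are a
factorization $P=V\rtimes Q$, a subgroup $H\subset\Aut(\fg)$ containing
$\Ad(Q)$, and a positive definite inner product on $\fg$ such that:
\begin{itemize}
\item[(1)] $\fv=\fn\cap\fp$, and $\fn_0$ is the Lie algebra $\fu$ of
$U$;
\item[(2)] $\fg/\fn$ is reductive and $\fq$ maps isomorphically onto a
parabolic subalgebra of it;
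\item[(3)] $H$ is closed under adjoints, and the decompositions
$\fg=\oplus_i\fg_i$ and $\fg=\fa\oplus\fq$ are orthogonal.
\end{itemize}
\end{prop}
\begin{proof}
Let $\Delta$ be the derivation which is multiplication by $i$ on
$\fg_i$, and let $T$ be the Zariski closure of $\exp(\R\Delta)$. It
acts by scalars on each $\fg_i$ and has Lie algebra $\R\Delta$. By
\eqref{incl} and (A1), $R$ acts completely reducibly on each $\fg_i$,
so $T\Ad(R)$ acts completely reducibly on $\fg$. By (A2) we can write
$\Aut(\fg)=W\rtimes H$, where $W$ is the unipotent radical and
$H\supset T\Ad(R)$. Choose an inner product as in (A3). Then
$\Delta^*=\pm\Delta$, and $\Delta^*=\Delta$ because $\Delta$ has a
non--zero real eigenvalue. Consequently, the Lie algebra $\fh$ of $H$
and the centralizer $\fh_0$ of $\Delta$ in $\fh$ are closed under
adjoints. Both are therefore reductive and act completely reducibly on
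$\fg$.

The two summands in $\mathfrak{der}(\fg)=\fw\oplus\fh$ are graded,
since $\Delta\in\fh$. The ideal $\ad^{-1}(\fw)$ is nilpotent by Engel's
theorem. Conversely, $\exp(\ad\fn)$ is a normal unipotent subgroup of
$\Aut(\fg)$. Thus $\fn=\ad^{-1}(\fw)$. Put $\fs=\ad^{-1}(\fh)$, which
is a graded $H$--invariant subalgebra. Then $\fs\cap\fn$ is the center
of $\fg$, which lies in $\fm$ by (T1). We claim that
\begin{equation}\label{dec}
\fg_i=\fn_i\oplus\fs_i\quad\text{for all }i\geq0.
\end{equation}
For $i>0$, all derivations of degree $i$ are inner by Lemma
\ref{lem-H1} with $\fb=\fg$. So \eqref{dec} follows by decomposing
$\ad(Z)$ for $Z\in\fg_i$.

For $i=0$ we have $\fg_0=\fu\oplus\fr$ and $\fr\subset\fs$, so it
suffices to prove $\fu\subset\fn$. Let $\pi:\fg\to\fh$ be $\ad$
followed by the projection along $\fw$. This is a graded homomorphism
with kernel $\fn$, whose image is an ideal in $\fh$. Choose a
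complementary ideal $\fh'$, which is graded since $\Delta\in\fh$. Then
$\pi(\fu)$ is an ideal in $\fh_0=\pi(\fg_0)\oplus\fh'_0$. For
$A\in\fu$, the map $\ad(A)$ is nilpotent by \eqref{incl}. Since $\fw$
acts trivially on the composition factors of the
$\Aut(\fg)$--module $\fg$, also $\pi(A)$ is nilpotent. By Engel's
theorem, an ideal that acts by nilpotent maps in a completely reducible
representation acts trivially. Hence $\pi(\fu)=0$. This proves
\eqref{dec}, and also that $\fn_0=\fu$ and $\fs_0=\fr$.

Now put $V=U\exp(\fn\cap\fp_+)$ and $Q=R\exp(\fs\cap\fp_+)$. These are
closed subgroups with Lie algebras $\fn\cap\fp$ and $\fs\cap\fp$, the
group $V$ is connected and normal, and $\Ad(Q)\subset H$. By
\eqref{dec} we have $P_+=\exp(\fn\cap\fp_+)\rtimes\exp(\fs\cap\fp_+)$,
which together with $G_0=U\rtimes R$ gives $P=V\rtimes Q$. The space
$\fa=\fm+\fn$ is a subalgebra. On the composition factors of the
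adjoint representation, $\fn$ acts trivially and $\fm$ acts
nilpotently, so $\fa$ consists of $\ad$--nilpotent elements. We have
thus obtained a factorization satisfying (1). The algebra
$\fg/\fn\cong\pi(\fg)$ is reductive, and its center has degree zero
since it is central in $\fh$. So its non--negative part is parabolic,
which gives (2).

Finally, choose $H$--invariant complements $\fs'$ to $\fs\cap\fn$ in
$\fs$ and $\fs''$ to $\fs+\fn$ in $\fg$. They are graded, and
$\fq\subset\fs'$ because $\fs\cap\fn\subset\fm$. Replace the inner
product by the orthogonal sum of its restrictions to $\fs'$, $\fs''$
and $\fn$. This does not change the adjoints of $\Delta$ or of elements
of $H$. So the grading is orthogonal, and $\fq$ is orthogonal to both
$\fm$ and $\fn$.
\end{proof}

\section{Existence of normalization conditions}\label{s3}

This section is purely algebraic. We define normalization conditions
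relative to a factorization and show that they always exist for the
factorization in Proposition \ref{prop-levi}. Next we find the
obstruction in the case of the trivial factorization. We then pass to
cochains with polynomial coefficients, which is the form in which
normalization conditions enter in Section \ref{s4}.

\subsection{Normalization conditions for a factorization}\label{s3.1}
Given a factorization, put $C^k=L(\Lambda^k(\fg/\fq),\fg)$. This is the
graded $Q$--submodule of $L(\Lambda^k\fg,\fg)$ formed by the maps which
vanish if one argument lies in $\fq$. Restriction to $\fa$ identifies
$C^k$ with the cochain space $C^k(\fa,\fg)$. We denote by
$\partial:C^k\to C^{k+1}$ the resulting Lie algebra cohomology
differential. It preserves degrees, but is not $Q$--equivariant in
general. The differential of $C^*(\fg,\fg)$ is denoted by
$\partial_{\fg}$.

\begin{definition}\label{def-norm}
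A \emph{normalization condition} for the factorization $P=V\rtimes Q$
is a graded $Q$--invariant subspace
$\cN=\oplus_{\ell>0}\cN_\ell\subset C^2$ such that
$C^2_\ell=\cN_\ell\oplus\partial C^1_\ell$ for all $\ell>0$.
\end{definition}

For the trivial factorization this is the graded form of the notion in
\cite{Mor,Cap}. The article \cite{Cap} also allows filtered models with
associated graded $\fg$, and subspaces $\cN'$ which are not graded.
This does not enlarge the class of structures. Indeed, passing to
leading terms shows that $\oplus_{\ell>0}\gr_\ell(\cN')$ is invariant
under $G_0$ and $\fp_+$, so it is a normalization condition for the
trivial factorization.

\begin{prop}\label{prop-N}
The factorization in Proposition \ref{prop-levi} admits a normalization
condition.
\end{prop}
\begin{proof}
Give $C^2(\fg,\fg)$ the induced inner product. The graded subspace
$B=\partial_{\fg}C^1(\fg,\fg)$ is invariant under $H\subset\Aut(\fg)$.
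As $H$ is closed under adjoints, $B^\perp$ is graded and
$H$--invariant, too. Hence $B^\perp\cap C^2$ is graded and
$Q$--invariant, and so is its part $\cN$ of positive degree. Since
$\fa=\fq^\perp$, the orthogonal projection $C^2(\fg,\fg)\to C^2$ is
given by restriction to $\fa$. Restriction is a surjective map of
complexes, so it maps $B$ onto $\partial C^1$. Therefore
$B^\perp\cap C^2$ is the orthogonal complement of $\partial C^1$ in
$C^2$.
\end{proof}

\subsection{The obstruction for the trivial factorization}\label{s3.2}
Suppose for the moment that $\fm$ is fundamental and that $\fg_0$ has a
non--zero ideal $\fu$ consisting of nilpotent endomorphisms of $\fm$.
By Engel's theorem we can choose $A\neq0$ in the center of $\fu$. Let
$m\geq0$ be maximal such that $A^m\fg_{-1}^*\neq0$, and choose
$0\neq\al\in A^m\fg_{-1}^*$. Then $A\al=0$. For a $\fg_0$--module $E$,
we put $I^k(E)=\{y\in A^kE:Ay=0\}$.

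\begin{lemma}\label{lem-jordan}
(1) $\al\otimes I^k(E)\subset I^{k+m}(\fg_{-1}^*\otimes E)$.

(2) As an element of
$C^1(\fm,\fg)_0=\oplus_{i<0}\mathfrak{gl}(\fg_i)$, the map $A$ lies in
$I^2(C^1(\fm,\fg)_0)$.

(3) For $j\geq1$, the operator $A^{jm+2}$ annihilates
$\fg_{-1}^*\otimes\fg_{j-1}$.
\end{lemma}
\begin{proof}
(1) If $\al=A^m\al'$ and $y=A^ky'\in I^k(E)$, then the Leibniz rule
gives $A^{k+m}(\al'\otimes y')=\binom{k+m}{m}\al\otimes y$.

(2) By the Jacobson--Morozov theorem, a nilpotent endomorphism $A$ of
$\fg_i$ can be written as $[A,[A,F]]$ with $F\in\mathfrak{gl}(\fg_i)$.

(3) The module embeds into $(\fg_{-1}^*)^{\otimes j}\otimes\fg_0$. We
have $A^{m+1}=0$ on $\fg_{-1}^*$, and $A^2=0$ on $\fg_0$ because
$[A,\fg_0]\subset\fu$. Now apply the Leibniz rule.
\end{proof}

\begin{prop}\label{prop-obstr}
Let $\fm$ be fundamental. Suppose that for each $\ell>0$ the subspace
$\partial C^1(\fm,\fg)_\ell$ has a $\fg_0$--invariant complement in
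$C^2(\fm,\fg)_\ell$. Then $\fg_0$ has no non--zero ideal consisting of
nilpotent endomorphisms of $\fm$.
\end{prop}
\begin{proof}
Suppose that there is such an ideal, and choose $A$, $m$ and $\al$ as
above. We work with the trivial factorization, so $C^k=C^k(\fm,\fg)$
and $\partial$ is $\fg_0$--equivariant. Extend $\al$ by zero to the
other components of $\fm$. Then $\al$ vanishes on $[\fm,\fm]$, whence
$\partial(\al\otimes Z)=-\al\wedge\partial Z$ for all $Z\in\fg$.

Put $Z_{-1}=0$. We construct non--zero elements $Z_j\in\fg_j$ for all
$j\geq0$ such that
\begin{equation}\label{ind}
[A,Z_j]=0,\qquad
y_j:=\partial Z_j-\al\otimes Z_{j-1}\in I^{jm+2}(C^1_j).
\end{equation}
This contradicts $\dim\fg<\infty$. By part (2) of Lemma
\ref{lem-jordan}, we may start with $Z_0=A$. Given $Z_j$, put
$k=(j+1)m+2$. Using $\al\wedge\al=0$ and part (1) of the lemma, we get
$$
\partial(\al\otimes Z_j)=-\al\wedge y_j\in A^kC^2_{j+1}.
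$$
Apply a $\fg_0$--equivariant projection onto $\partial C^1_{j+1}$. This
shows that $\partial(\al\otimes Z_j)=A^k\partial\psi$ for some
$\psi\in C^1_{j+1}$. By (T2) there is $Z_{j+1}\in\fg_{j+1}$ with
$$
\partial Z_{j+1}=\al\otimes Z_j-A^k\psi.
$$
By part (3) of the lemma, $A^k\psi$ vanishes on $\fg_{-1}$. So the
equivariant injection $Z\mapsto\partial Z|_{\fg_{-1}}$ sends $Z_{j+1}$
to $\al\otimes Z_j$, which is non--zero and annihilated by $A$. Hence
$Z_{j+1}\neq0$ and $[A,Z_{j+1}]=0$. It follows that
$y_{j+1}=-A^k\psi$ is annihilated by $A$, which gives \eqref{ind} for
$j+1$.
\end{proof}

\begin{thm}\label{thm-red}
Let $\fm$ be fundamental and suppose that $G_0$ has a Levi
decomposition. Then the following are equivalent.
\begin{itemize}
\item[(a)] $G_0$ acts completely reducibly on $\fm$.
\item[(b)] $\fn\cap\fp=0$.
\item[(c)] The trivial factorization admits a normalization condition.
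\end{itemize}
\end{thm}
\begin{proof}
Write $G_0=U\rtimes R$. If (a) holds, then the normal unipotent
subgroup $U$ acts trivially on $\fm$, so $\fn_0=\fu=0$. If $i\geq0$ and
$\fn_i=0$, then $[\fn_{i+1},\fg_{-1}]=0$ and hence $\fn_{i+1}=0$. This
proves (b). If (b) holds, then the factorization in Proposition
\ref{prop-levi} is trivial, and Proposition \ref{prop-N} gives (c).
Finally, (c) implies $\fu=0$ by Proposition \ref{prop-obstr}, so
$G_0=R$.
\end{proof}

\begin{remark}
Proposition \ref{prop-obstr} holds over $\mathbb C$ with the same
proof. It is not compatible with the criterion for condition (C) in
\cite[Section 1]{Kim}, which is applied there to algebras with
non--reductive $\fg_0$. The argument for that criterion embeds $\fg$
into a larger algebra and needs the orthogonal projection onto $\fg$ to
commute with the differentials, which is not true in general. The later
article \cite{HK} treats these structures by step prolongation instead.
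\end{remark}

\subsection{Polynomial coefficients}\label{s3.3}
Fix a factorization. Let $\cS$ be the algebra of functions on $V$ which
are polynomial in exponential coordinates. We grade $\cS$ by giving
$\fv_i^*$ degree $-i$. Thus $\cS=\oplus_{j\leq0}\cS_j$, and the
components may have infinite dimension if $\fv_0\neq0$.

Let $\exp\fa$ be the simply connected group with Lie algebra $\fa$. The
multiplication $\exp\fm\times V\to\exp\fa$ is a polynomial bijection
with polynomial inverse. Indeed, the terms of the lower central series
of $\fa$ are graded, so each of them is the sum of its intersections
with $\fm$ and $\fv$. Hence the map
$X+Y\mapsto\log(\exp X\exp Y)$, where $X\in\fm$ and $Y\in\fv$, is
unitriangular in a homogeneous basis adapted to this series.

We may therefore identify $\cS$ with the space of polynomials on
$\exp\fa$ which are left invariant under $\exp\fm$. The left invariant
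vector fields make this space into an $\fa$--module. Explicitly,
\begin{equation}\label{action}
(X\cdot h)(v)=\tfrac{d}{dt}\big|_{t=0}\,
h\big(\exp(t(\Ad(v)X)_{\fv})\,v\big),
\end{equation}
where the subscript denotes the projection $\fa\to\fv$ along $\fm$. For
$X\in\fv$ this is the usual left invariant vector field on $V$. Since
$\fa$ is graded, $\fa_i\cdot\cS_j\subset\cS_{i+j}$. The right
translates of a polynomial on a simply connected nilpotent group span a
finite dimensional unipotent representation. So if $\cS^{(r)}$ denotes
the graded subspace annihilated by all products of $r$ elements of
$\fa$, then
\begin{equation}\label{socle}
0=\cS^{(0)}\subset\cS^{(1)}\subset\cdots,\qquad
\textstyle\bigcup_r\cS^{(r)}=\cS,\qquad
\fa\cdot\cS^{(r)}\subset\cS^{(r-1)}.
\end{equation}

Put $\cK^k=\cS\otimes C^k=C^k(\fa,\cS\otimes\fg)$, with the total
grading. In terms of a homogeneous basis $e_b$ of $\fa$ and its dual
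basis $e^b$, the Lie algebra cohomology differential of this complex is
\begin{equation}\label{D}
D(h\otimes c)=h\otimes\partial c+
\textstyle\sum_b(e_b\cdot h)\otimes(e^b\wedge c).
\end{equation}
It preserves degrees and satisfies $D^2=0$.

\begin{prop}\label{prop-K}
Let $\cN$ be a normalization condition and let $\ell>0$.

(1) $\cK^2_\ell=(\cS\otimes\cN)_\ell+D\cK^1_\ell$.

(2) If $\psi\in\cK^1_\ell$ and $D\psi\in\cS\otimes\cN$, then
$\psi\in D\cK^0_\ell$.
\end{prop}
\begin{proof}
We have $\cK^k_\ell=\oplus_{j\geq\ell}\cS_{\ell-j}\otimes C^k_j$, so
only cochains of positive degree occur. Say that an element has level
$r$ if it lies in $\cS^{(r)}\otimes C^k$. By \eqref{socle} and
\eqref{D}, every element has some level, and $D-\partial$ lowers the
level. Both parts are proved by induction on the level, the case of
level $0$ being trivial.

(1) An element $\tau\in\cK^2_\ell$ of level $r$ can be written as
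$\tau'+\partial\psi$, with $\tau'\in(\cS\otimes\cN)_\ell$ and
$\psi\in\cK^1_\ell$ of level $r$. Then $\tau-\tau'-D\psi$ has level
$r-1$.

(2) Let $\psi$ have level $r$, and let $\bar\psi$ be its image in
$(\cS^{(r)}/\cS^{(r-1)})\otimes C^1$. Then $\partial\bar\psi$ lies in
$(\cS^{(r)}/\cS^{(r-1)})\otimes\cN$, so it vanishes. By Lemma
\ref{lem-H1} for $\fb=\fa$, there is $z\in\cK^0_\ell$ of level $r$ with
$\bar\psi=\partial\bar z$. Now $\psi-Dz$ has level $r-1$ and
$D(\psi-Dz)=D\psi$.
\end{proof}

\subsection{Examples}\label{s3.4}
\textbf{1.~Completely reducible groups}: For fundamental $\fm$, Theorem
\ref{thm-red} gives a common reason for the existence of normalization
conditions in the sub--Riemannian, parabolic and ODE examples of
\cite[Section 3.4]{Cap}. It applies without any knowledge of the
positive part of $\fg$. For instance, it covers all bracket generating
distributions with constant symbol $\fm$ of finite type for which
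$\Aut_{\gr}(\fm)$ is a reductive algebraic group.

\smallskip

\textbf{2.~Rank two distributions}: For $n\geq6$, let $\fm$ be the
symbol of the most symmetric rank two distribution with five
dimensional cube in dimension $n$, and put $G_0=\Aut_{\gr}(\fm)$. Then
$\fg=\mathfrak{gl}(2,\R)\ltimes\fn$, where $\fn$ is the Heisenberg
algebra of dimension $2n-5$, see \cite{DZ,DDZ1}. As $\dim\fn>\dim\fm$,
Theorem \ref{thm-red} recovers the non--existence result of \cite{DDZ1}
for this symbol. Since $\fm$ is not two--step nilpotent, it is not
contained in $\fn$. So $\fq$ is a Borel subalgebra of
$\mathfrak{gl}(2,\R)$ and $\dim(\fg/\fq)=2n-4$. This is the dimension
of the symplectification. The construction in \cite{DDZ1} is special to
rank two, but it has the advantage of not requiring a constant symbol.

\smallskip

\textbf{3.~A rank three distribution}: The article \cite{DDZ2}
describes a symbol with growth vector $(3,6,8)$ and a $29$--dimensional
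prolongation. Here $\fg/\fn$ is the sum of $\R$ and the split simple
algebra of type $\mathrm G_2$. The nilradical is a copy of the adjoint
representation of the latter and meets $\fm$ in dimension $3$. So there
is no $P$--invariant normalization condition, but there is one for a
factorization with $\dim V=11$ and $\dim Q=10$.

\smallskip

\textbf{4.~Conformal structures over the dual numbers}: Put
$\mathbb D=\R[\epsilon]/(\epsilon^2)$, $\fm=\fg_{-1}=\mathbb D^n$ with
$n\geq3$, and $G_0=CO(n,\mathbb D)$. A symmetric multilinear map which
is $\mathbb D$--linear in one argument is $\mathbb D$--multilinear.
Hence $\fg=\mathfrak{so}(n+1,1)\otimes\mathbb D$ and
$\fn=\epsilon\fg$. Thus $\fq$ is isomorphic to the parabolic subalgebra
of ordinary conformal geometry, and $\dim V=\dim Q$. Both $\fv$ and
$\fq$ have components of positive degree.

\section{The canonical connection}\label{s4}

We fix a factorization $P=V\rtimes Q$ and a normalization condition
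$\cN$ for it. Until the end of Section \ref{s4.5} we also fix a regular
Cartan geometry $(p:\cG\to M,\theta)$ of type $(\fg,P)$. Then $\theta$
is a Cartan connection of type $(\fg,Q)$ on
$\cG\to\tilde M:=\cG/Q$ as well. We will describe an affine space of
such connections through $\theta$, show that it contains a normal one,
and prove that this is unique up to a unique automorphism covering the
identity on $\cG/P_+$.

\subsection{Weights}\label{s4.1}
For $X\in\fg$, let $\nabla_X$ denote differentiation along the vector
field $\theta^{-1}(X)$. For $A\in\fp$, this is the fundamental vector
field of $A$, and $[\nabla_A,\nabla_X]=\nabla_{[A,X]}$ for all
$X\in\fg$. We use $\theta$ to identify $\fg$--valued $k$--forms on
$\cG$ with functions $\cG\to L(\Lambda^k\fg,\fg)$.

\begin{definition}\label{def-weight}
Let $E$ be a finite dimensional graded vector space and
$\ell\in\mathbb Z$. A smooth function $F:\cG\to E$ has
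\emph{weight $\geq\ell$} if the following hold.
\begin{itemize}
\item[(a)] For all $r\geq0$, all $i_1,\dots,i_r\geq0$ and all
$A_j\in\fg^{i_j}$, the function $\nabla_{A_1}\cdots\nabla_{A_r}F$ has
values in $E^{\ell+i_1+\dots+i_r}$.
\item[(b)] For each point of $M$ there are a neighborhood $O$ and a
number $r$ such that $\nabla_{A_1}\cdots\nabla_{A_r}F=0$ on $p^{-1}(O)$
for all $A_1,\dots,A_r\in\fv$.
\end{itemize}
If $E$ is a graded $Q$--submodule of $L(\Lambda^k\fg,\fg)$, then
$\cF^\ell(E)$ denotes the space of $Q$--equivariant functions
$\cG\to E$ of weight $\geq\ell$.
\end{definition}

The weight of a function depends only on the $P$--action. A function of
weight $\geq\ell$ has values in $E^\ell$, so $\cF^\ell(E)=0$ for large
$\ell$. The spaces $\cF^\ell(E)$ are $C^\infty(M)$--modules and are
closed under sums that are locally finite over $M$. For a smooth
function $Z:\cG\to\fp_+$ we put $\Phi_Z(u)=u\exp(Z(u))$.

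\begin{lemma}\label{lem-weight}
(1) A $P$--equivariant smooth function
$\cG\to L(\Lambda^k\fg,\fg)^\ell$ has weight $\geq\ell$. In particular,
$\ka^\theta$ has weight $\geq1$.

(2) A bilinear map of degree zero takes functions of weights
$\geq\ell$ and $\geq\ell'$ to a function of weight $\geq\ell+\ell'$.

(3) If $F$ has weight $\geq\ell$ and $X\in\fg_i$, then $\nabla_XF$ has
weight $\geq\ell+i$. Hence $\nabla F:\cG\to L(\fg,E)$ has weight
$\geq\ell$.

(4) Let $F$ have weight $\geq\ell$ and let $j\geq1$. Then
$F(u\exp Y)-F(u)\in E^{\ell+j}$ for all $u\in\cG$ and $Y\in\fg^j$. If
$Z:\cG\to\fg$ has weight $\geq j$, then $F\circ\Phi_Z-F$ has weight
$\geq\ell+j$.
\end{lemma}
\begin{proof}
Part (1) holds because $\nabla_AF=-A\cdot F$ for $A\in\fp$, and $\fv$
acts nilpotently. Part (2) follows from the Leibniz rule.

(3) Let $A_1,\dots,A_r\in\fp$ be homogeneous with total degree $e$.
Moving $\nabla_X$ to the left, we obtain
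$$
\nabla_{A_1}\cdots\nabla_{A_r}\nabla_XF=
\textstyle\sum_{J\subset\{1,\dots,r\}}\nabla_{X_J}F_J,
$$
where $X_J=\big(\prod_{j\in J}\ad A_j\big)X$ and
$F_J=\big(\prod_{j\notin J}\nabla_{A_j}\big)F$, with the factors in
their original order. Let $e_J$ be the total degree of the $A_j$ with
$j\in J$. If $i+e_J\geq0$, then $X_J\in\fp$, and the summand has values
in $E^{\ell+i+e}$ by condition (a) for $F$. Otherwise $F_J$ has values
in $E^{\ell+e-e_J}\subset E^{\ell+i+e}$, and so do all its derivatives.
This proves (a). If all $A_j$ lie in $\fv$ and $r$ is large, then
locally over $M$ we have $X_J=0$ or $F_J=0$ for each $J$. This proves
(b).

(4) For $Y\in\fg^j$, the function $(\nabla_Y)^kF$ has values in
$E^{\ell+kj}$, which is zero for large $k$. So Taylor's formula gives a
finite sum
$$
F(u\exp Y)=\textstyle\sum_{k\geq0}\frac1{k!}(\nabla^kF)(u)(Y,\dots,Y),
$$
and the first claim follows. Inserting $Y=Z(u)$, the $k$th summand has
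weight $\geq\ell+kj$ by (2) and (3).
\end{proof}

Let $F:\cG\to E$ have weight $\geq\ell$, and put
$\hat F(u)(v)=F(uv)$ for $u\in\cG$ and $v\in V$. By condition (b) and
Taylor's formula, $\hat F(u)\in\cS\otimes E$. By condition (a), the
coefficient of a monomial from $\cS_{-e}$ lies in $E^{\ell+e}$. Thus we
get a map
$$
\hat F:\cG\to(\cS\otimes E)^\ell.
$$
It is smooth in the sense that locally it is a smooth map to a finite
dimensional subspace. Smoothness of maps to $\cS\otimes E$ will always
be understood in this way. It is preserved by composition with
arbitrary linear maps.

\begin{lemma}\label{lem-local}
Suppose that $\cG\to M$ has a section $\sigma$, and let $E$ be a graded
$Q$--submodule of $L(\Lambda^k\fg,\fg)$. Then
$F\mapsto\hat F\circ\sigma$ is a bijection from $\cF^\ell(E)$ onto the
space of smooth maps $M\to(\cS\otimes E)^\ell$.
\end{lemma}
\begin{proof}
The map $(x,v,q)\mapsto\sigma(x)vq$ is a diffeomorphism
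$M\times V\times Q\to\cG$. So a smooth map
$f:M\to(\cS\otimes E)^\ell$ comes from a unique $Q$--equivariant
function, namely $F(\sigma(x)vq)=q^{-1}\cdot f(x)(v)$. We have to show
that $F$ has weight $\geq\ell$. Since $Q$ preserves $\fv$ and the
filtrations of $\fp$ and $E$, it suffices to verify (a) and (b) at the
points $\sigma(x)v$. Along these points, $\nabla_A$ for $A\in\fv$ is
given by the action of $A$ on $\cS$, so (b) follows from \eqref{socle}.

By the Poincar\'e--Birkhoff--Witt theorem, it suffices to check (a) for
products of homogeneous elements in which the factors from $\fq$ stand
to the right of those from $\fv$. By equivariance, the factors from
$\fq$ act on $F$ as a constant endomorphism of $E$, whose degree is the
sum of their degrees. A factor from $\fv_i$ maps $\cS_j$ to
$\cS_{i+j}$. This gives (a).
\end{proof}

In this situation we define the \emph{leading term} $\lead_\ell(F)$ of
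$F\in\cF^\ell(E)$ as the component of $\hat F\circ\sigma$ in
$(\cS\otimes E)_\ell$. By the lemma, $\lead_\ell$ maps $\cF^\ell(E)$
onto the space of smooth maps $M\to(\cS\otimes E)_\ell$, and its kernel
is $\cF^{\ell+1}(E)$.

\subsection{The leading term of the covariant exterior derivative}
\label{s4.2}
For a $\fg$--valued form $\psi$ put
$d^\theta\psi=d\psi+[\theta,\psi]$. If $\psi$ is $Q$--equivariant and
horizontal over $\tilde M$, then so is $d^\theta\psi$. This follows
from equivariance of $\theta$ and Cartan's formula for the Lie
derivative.

\begin{prop}\label{prop-lead}
The operator $d^\theta$ maps $\cF^\ell(C^k)$ to $\cF^\ell(C^{k+1})$.
For any local section of $\cG\to M$ we have
$\lead_\ell(d^\theta F)=D\circ\lead_\ell(F)$.
\end{prop}
\begin{proof}
Choose a basis $e_b$ of $\fg$ consisting of homogeneous elements of
$\fm$, $\fv$ and $\fq$. Since
$\theta([\theta^{-1}(X),\theta^{-1}(Y)])=[X,Y]-\ka^\theta(X,Y)$, the
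formula for the exterior derivative gives
\begin{equation}\label{dtheta}
d^\theta F=\partial_{\fg}\circ F+
\textstyle\sum_be^b\wedge\nabla_{e_b}F+\beta(\ka^\theta,F).
\end{equation}
Here $\beta$ is a fixed bilinear map of degree zero, which inserts the
values of $\ka^\theta$ into $F$. By Lemma \ref{lem-weight}, the first
two terms have weight $\geq\ell$ and the third has weight
$\geq\ell+1$. This proves the first claim.

To compute the leading term we restrict all arguments to $\fa$. Then
$\partial_{\fg}$ becomes $\partial$, and only the $e_b\in\fa$
contribute to the sum. In view of \eqref{D}, it remains to show that
for $X\in\fa_i$ and $u\in\cG$,
\begin{equation}\label{hat}
\widehat{\nabla_XF}(u)-X\cdot\hat F(u)\in(\cS\otimes C^k)^{\ell+i+1},
\end{equation}
where $X$ acts only on the factor $\cS$. By equivariance of $\theta$,
right translation by $v\in V$ maps $\theta^{-1}(\Ad(v)X)$ to
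$\theta^{-1}(X)$. Thus
$$
\widehat{\nabla_XF}(u)(v)=(\nabla_{\Ad(v)X}\hat F)(u)(v).
$$
Now $\Ad(v)X$ lies in $\fa$, so we can write it as
$(\Ad(v)X)_{\fv}+\sum_{e_b\in\fm}c^b(v)e_b$. For $Y\in\fv$ we have
$\hat F(u\exp(tY))(v)=\hat F(u)(\exp(tY)v)$. By \eqref{action}, the
$\fv$--component therefore contributes $(X\cdot\hat F(u))(v)$. So the
left hand side of \eqref{hat} equals
$\sum_{e_b\in\fm}c^b\,(\nabla_{e_b}\hat F)(u)$. If $e_b\in\fg_j$ with
$j<0$, then expanding $\Ad(\exp Y)=e^{\ad Y}$ shows that
$c^b\in\cS_{i-j}$, and $i-j\geq i+1$. On the other hand,
$\nabla_{e_b}\hat F$ has values in $(\cS\otimes C^k)^\ell$, because
$\hat F$ does. This proves \eqref{hat}.
\end{proof}

We can now solve the linearized normalization problem.

\begin{prop}\label{prop-solve}
Let $\ell\geq1$.

(1) For each $\tau\in\cF^\ell(C^2)$ there is $\psi\in\cF^\ell(C^1)$
such that $\tau+d^\theta\psi\in\cF^\ell(\cN)+\cF^{\ell+1}(C^2)$.

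(2) If $\psi\in\cF^\ell(C^1)$ and
$d^\theta\psi\in\cF^\ell(\cN)+\cF^{\ell+1}(C^2)$, then there is
$Z\in\cF^\ell(\fg)$ such that $\psi+d^\theta Z\in\cF^{\ell+1}(C^1)$.
\end{prop}
\begin{proof}
Suppose first that $\cG\to M$ has a section. By Proposition
\ref{prop-K}(1) there is a linear map $S:\cK^2_\ell\to\cK^1_\ell$ such
that $\id+DS$ has values in $(\cS\otimes\cN)_\ell$. By Lemma
\ref{lem-local} we find $\psi\in\cF^\ell(C^1)$ and
$\tau'\in\cF^\ell(\cN)$ with leading terms $S\circ\lead_\ell(\tau)$ and
$(\id+DS)\circ\lead_\ell(\tau)$. By Proposition \ref{prop-lead}, the
leading term of $\tau+d^\theta\psi-\tau'$ vanishes, which gives (1). In
the situation of (2), $D\circ\lead_\ell(\psi)$ has values in
$\cS\otimes\cN$. So $\lead_\ell(\psi)$ has values in $D\cK^0_\ell$ by
Proposition \ref{prop-K}(2). We apply a linear right inverse of
$D:\cK^0_\ell\to D\cK^0_\ell$ to $-\lead_\ell(\psi)$, and let $Z$ have
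the result as its leading term.

In general, we glue local solutions by a partition of unity on $M$.
This is possible since, by Proposition \ref{prop-lead},
$d^\theta(\rho F)-\rho\,d^\theta F$ has weight $\geq\ell+1$ for
$\rho\in C^\infty(M)$ and $F\in\cF^\ell(C^k)$.
\end{proof}

\subsection{Adapted Cartan connections}\label{s4.3}
For $\ph\in\cF^1(C^1)$, consider the form
$\om=\theta+\ph=(\id+\ph)\circ\theta$. The values of $\ph$ are
endomorphisms of $\fg$ which raise the filtration and vanish on $\fq$.
Hence $\om$ is a Cartan connection of type $(\fg,Q)$ on
$\cG\to\tilde M$.

\begin{definition}
The connections in $\theta+\cF^1(C^1)$ are called \emph{adapted to
$\theta$}. A Cartan connection of type $(\fg,Q)$ is \emph{normal} if
its curvature function has values in $\cN$.
\end{definition}

By Lemma \ref{lem-weight}(2) and the finite geometric series,
$(\id+\ph)^{-1}-\id$ has weight $\geq1$. So the weight of a form does
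not change if we use $\om$ rather than $\theta$ to convert it into a
function. In particular, let $\theta'$ be a regular connection of type
$(\fg,P)$ on $\cG$ with the same underlying structure as $\theta$. Then
$\theta'$ is adapted to $\theta$ by Lemma \ref{lem-weight}(1), and
hence \emph{$\theta$ and $\theta'$ have the same adapted connections}.

\begin{lemma}\label{lem-curv}
Let $\om$ be adapted to $\theta$. Then $\ka^\om\in\cF^1(C^2)$. For
$\ell\geq1$ and $\psi\in\cF^\ell(C^1)$ we have
$\ka^{\om+\psi}-\ka^\om-d^\theta\psi\in\cF^{\ell+1}(C^2)$.
\end{lemma}
\begin{proof}
The functions in question are $Q$--equivariant with values in $C^2$, so
only the weights have to be checked. Write $\om=\theta+\ph$. Then
\begin{align*}
K^\om&=K^\theta+d^\theta\ph+\tfrac12[\ph,\ph],\\
K^{\om+\psi}-K^\om-d^\theta\psi&=[\ph,\psi]+\tfrac12[\psi,\psi].
\end{align*}
By Lemma \ref{lem-weight} and Proposition \ref{prop-lead}, these have
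weight $\geq1$ and $\geq\ell+1$, respectively. The function $\ka^\om$
is obtained from $K^\om$ by applying $a=(\id+\ph)^{-1}$ to both
arguments, and $\ka^{\om+\psi}$ is obtained from $K^{\om+\psi}$ by
applying $a'=(\id+\ph+\psi)^{-1}$. Now $a-\id$ and $a'-\id$ have weight
$\geq1$, while $a'-a=-a'\psi a$ has weight $\geq\ell$. Both claims
follow from Lemma \ref{lem-weight}(2).
\end{proof}

\subsection{Normalization}\label{s4.4}

\begin{thm}\label{thm-exist}
There is a normal Cartan connection adapted to $\theta$.
\end{thm}
\begin{proof}
We show by induction on $\ell\geq1$ that there is an adapted $\om$ with
$\ka^\om\in\cF^1(\cN)+\cF^\ell(C^2)$. For $\ell=1$ take $\om=\theta$.
If $\ka^\om=\tau'+\tau$ with $\tau'\in\cF^1(\cN)$ and
$\tau\in\cF^\ell(C^2)$, choose $\psi$ for $\tau$ as in Proposition
\ref{prop-solve}(1). Then
$\ka^{\om+\psi}\in\cF^1(\cN)+\cF^{\ell+1}(C^2)$ by Lemma
\ref{lem-curv}. Since $\cF^\ell(C^2)=0$ for large $\ell$, the result
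follows.
\end{proof}

\subsection{Uniqueness}\label{s4.5}
The automorphisms we need commute with $Q$, but in general not with
$P$. So we also have to check that they are invertible. For any smooth
$Z:\cG\to\fp_+$ and $\om=\theta+\ph$, equivariance of $\theta$ and the
formula for the derivative of $\exp$ give
\begin{equation}\label{pull}
\begin{aligned}
\Phi_Z^*\theta&=e^{-\ad Z}\circ\theta+
\textstyle\sum_{k\geq0}\frac{(-\ad Z)^k}{(k+1)!}\circ dZ,\\
\Phi_Z^*\om&=(\id+\ph\circ\Phi_Z)\circ\Phi_Z^*\theta.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem-gauge}
Let $\om$ be adapted to $\theta$, let $\ell\geq1$ and
$Z\in\cF^\ell(\fg)$. Then $\Phi_Z$ is a $Q$--equivariant diffeomorphism
of $\cG$, and $\Phi_Z^*\om-\om-d^\theta Z\in\cF^{\ell+1}(C^1)$. In
particular, $\Phi_Z^*\om$ is adapted to $\theta$.
\end{lemma}
\begin{proof}
Equivariance of $\Phi_Z$ follows from that of $Z$. Locally over
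$\cG/P_+$, write the points of $\cG$ as $u\exp Y$, with $u$ in the
image of a section and $Y=\sum_{j\geq1}Y_j\in\fp_+$. Then $\Phi_Z$
fixes $u$ and replaces $Y$ by $\log(\exp Y\exp Z(u\exp Y))$. By Lemma
\ref{lem-weight}(4), the class of $Z(u\exp Y)$ modulo $\fg^{j+1}$
depends only on $u$ and on the class of $Y$ modulo $\fg^j$. So the new
component of degree $j$ is the sum of $Y_j$ and a smooth function of
$u,Y_1,\dots,Y_{j-1}$. Such a map has a smooth inverse.

Thus $\Phi_Z^*\om$ is a Cartan connection of type $(\fg,Q)$, and
$\Phi_Z^*\om-\om$ is $Q$--equivariant with values in $C^1$. By Lemma
\ref{lem-weight}, $\ad Z$ and $dZ$ have weight $\geq\ell$, and
$\ph\circ\Phi_Z-\ph$ has weight $\geq\ell+1$. Modulo terms of weight
$\geq\ell+1$, formula \eqref{pull} therefore gives
$\Phi_Z^*\theta\equiv\theta+[\theta,Z]+dZ=\theta+d^\theta Z$ and
$\Phi_Z^*\om\equiv\om+d^\theta Z$.
\end{proof}

\begin{thm}\label{thm-unique}
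Let $\om$ and $\om'$ be adapted to $\theta$.

(1) If $\om$ and $\om'$ are normal, then there is a $Q$--equivariant
diffeomorphism $\Phi$ of $\cG$ which covers the identity on $\cG/P_+$
and satisfies $\Phi^*\om'=\om$.

(2) The only smooth map $\Phi:\cG\to\cG$ which covers the identity on
$\cG/P_+$ and satisfies $\Phi^*\om=\om$ is the identity.
\end{thm}
\begin{proof}
(1) Suppose that $\psi=\om'-\om$ lies in $\cF^\ell(C^1)$, as it does
for $\ell=1$. By Lemma \ref{lem-curv}, $\ka^{\om'}-\ka^\om$ has weight
$\geq\ell$, so it lies in $\cF^\ell(\cN)$. The same lemma then gives
$d^\theta\psi\in\cF^\ell(\cN)+\cF^{\ell+1}(C^2)$. Choose $Z$ as in
Proposition \ref{prop-solve}(2). By Lemma \ref{lem-gauge},
$\Phi_Z^*\om'$ is adapted and $\Phi_Z^*\om'-\om\in\cF^{\ell+1}(C^1)$.
It is normal, since its curvature function is $\ka^{\om'}\circ\Phi_Z$.
After finitely many such steps the difference vanishes.

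(2) We have $\Phi=\Phi_Z$ for a smooth function $Z:\cG\to\fp_+$.
Suppose that $Z$ has values in $\fg^\ell$ for some $\ell\geq1$, and
write $\om=\theta+\ph$. Take $\xi\in T_u\cG$ with
$\theta(\xi)=X\in\fg_i$ and $i<0$. Then
$dZ(\xi)\in\fg^\ell\subset\fg^{i+\ell+1}$, and by the first claim in
Lemma \ref{lem-weight}(4), $\ph(\Phi(u))-\ph(u)$ has degree
$\geq\ell+1$. So \eqref{pull} gives
$$
0=(\Phi^*\om-\om)(\xi)\equiv[X,Z(u)]\mod\fg^{i+\ell+1}.
$$
Hence the component of $Z(u)$ in $\fg_\ell$ commutes with $\fm$, and it
vanishes by (T1). By induction, $Z=0$.
\end{proof}

\subsection{The equivalence of categories}\label{s4.6}

\begin{definition}\label{def-adapted}
A Cartan geometry $(\cG\to\tilde M,\om)$ of type $(\fg,Q)$ is
\emph{adapted} if the $Q$--action on $\cG$ extends to a principal
$P$--action for which $\om$ is adapted to some regular Cartan
connection $\theta$ of type $(\fg,P)$.
\end{definition}

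Neither the $P$--action nor $\theta$ is part of the structure.
Morphisms between adapted geometries are arbitrary morphisms of Cartan
geometries of type $(\fg,Q)$. For the trivial factorization, a geometry
is adapted if and only if it is regular.

\begin{lemma}\label{lem-functor}
For an adapted geometry, the manifold $M=\cG/P$ and the filtered
$G_0$--structure underlying $\theta$ do not depend on the choices in
Definition \ref{def-adapted}. Every morphism of adapted geometries
descends to a morphism of these underlying structures.
\end{lemma}
\begin{proof}
Since $\om-\theta$ raises the filtration, we have
$\om^{-1}(\fg^i)=\theta^{-1}(\fg^i)$ for all $i$, and $\om$ and
$\theta$ induce the same map from this subbundle to $\fg^i/\fg^{i+1}$.
In particular, the $P_+$--orbits are the leaves of $\om^{-1}(\fp_+)$.
For $A\in\fg_0$, the field $\om^{-1}(A)$ projects to the fundamental
vector field of $A$ on $\cG/P_+$.

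Let $\Psi:\cG\to\cG'$ be a morphism, and make the choices on both
sides. Then $\Psi$ maps leaves into leaves, so it descends to a local
diffeomorphism $\Psi_0:\cG/P_+\to\cG'/P_+$. This map relates the
fundamental vector fields, so it is equivariant for the identity
component of $G_0$. It is also equivariant for the image of $Q$ in
$G_0$. As $P=VQ$ with $V$ connected, $\Psi_0$ is $G_0$--equivariant. By
the first sentence of the proof, it respects the filtrations and the
frames. Applying this to the identity map, with two sets of choices,
proves the first claim.
\end{proof}

\begin{thm}\label{thm-equiv}
Let $(\fm,G_0)$ be of finite type, let $P=V\rtimes Q$ be a
factorization and let $\cN$ be a normalization condition for it. Then
passing to the underlying structure is an equivalence from the category
of normal adapted Cartan geometries of type $(\fg,Q)$ to the category
of filtered $G_0$--structures. That is:

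(1) Every filtered $G_0$--structure underlies a normal adapted
geometry.

(2) Every morphism between the structures underlying two normal adapted
geometries has a unique lift to a morphism of Cartan geometries.
\end{thm}
\begin{proof}
Part (1) follows from Lemma \ref{lem-ref}(1) and Theorem
\ref{thm-exist}.

(2) Let $(\cG,\om)$ and $(\cG',\om')$ be normal and adapted to $\theta$
and $\theta'$, and let $\Psi_0:\cG/P_+\to\cG'/P_+$ be a morphism of
filtered $G_0$--structures. By Lemma \ref{lem-ref}(2), it lifts to a
$P$--equivariant local diffeomorphism $\Xi:\cG\to\cG'$. Pullback by
$\Xi$ preserves weights, so $\Xi^*\om'$ is normal and adapted to
$\Xi^*\theta'$. The regular connection $\Xi^*\theta'$ has the same
underlying structure as $\theta$. By Section \ref{s4.3}, $\Xi^*\om'$ is
therefore adapted to $\theta$. Theorem \ref{thm-unique}(1) provides
$\Phi$ with $\Phi^*\Xi^*\om'=\om$, and $\Psi=\Xi\circ\Phi$ is a
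morphism lifting $\Psi_0$.

The map $\Psi$ identifies $\cG$ diffeomorphically with the pullback of
$\cG'\to\cG'/P_+$ along $\Psi_0$. So any other lift has the form
$\Psi\circ\Phi'$, for a smooth map $\Phi'$ covering the identity on
$\cG/P_+$. If this lift is a morphism, then $(\Phi')^*\om=\om$, and
$\Phi'=\id$ by Theorem \ref{thm-unique}(2).
\end{proof}

Together with the algebraic results, this gives the main theorem.

\begin{thm}\label{thm-main}
Let $(\fm,G_0)$ be of finite type. Suppose that $G_0$ is an algebraic
subgroup of $\Aut_{\gr}(\fm)$ or, more generally, that it has a Levi
decomposition. Let $\fn$ be the nilradical of the Tanaka prolongation
$\fg$ and put $d=\dim(\fn\cap\fp)$. Then there are a factorization
$P=V\rtimes Q$ and a normalization condition for it with the following
properties.

(1) The category of filtered $G_0$--structures is equivalent to the
category of normal adapted Cartan geometries of type $(\fg,Q)$.

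(2) The geometry associated to a structure on $M$ lives on the total
space of a natural fiber bundle $\tilde M\to M$, whose fibers are
diffeomorphic to $\R^d$. The Lie algebra of $Q$ maps isomorphically
onto a parabolic subalgebra of the reductive Lie algebra $\fg/\fn$.

(3) If $\fm$ is fundamental, then $d=0$ if and only if $G_0$ acts
completely reducibly on $\fm$. In this case, filtered
$G_0$--structures on $M$ are equivalent to regular normal Cartan
geometries of type $(\fg,P)$ on $M$.
\end{thm}
\begin{proof}
Take the factorization from Proposition \ref{prop-levi} and the
normalization condition from Proposition \ref{prop-N}. Then (1) is
Theorem \ref{thm-equiv}. The bundle $\cG/Q\to\cG/P$ has fiber
$P/Q\cong\fv=\fn\cap\fp$, and it is natural by Theorem
\ref{thm-equiv}(2). With Proposition \ref{prop-levi}(2) this proves
(2). Part (3) follows from Theorem \ref{thm-red}.
\end{proof}

\subsection{Classical G--structures}\label{s4.7}
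We finish by showing that in depth one the passage to $\tilde M$ cannot
be avoided by a different kind of normalization. Let
$\fm=\fg_{-1}=\R^n$. The \emph{torsion} of a Cartan geometry of type
$(\fg,P)$ is the section of $\Lambda^2T^*M\otimes TM$ obtained by
reducing the curvature modulo $\fp$. By a \emph{natural Cartan
connection} we mean a rule that assigns to each $G_0$--structure a
Cartan geometry of type $(\fg,P)$ inducing it, subject to two
requirements. Isomorphisms of structures lift to isomorphisms of Cartan
geometries, and for a smooth family of structures the torsion depends
smoothly on the parameters.

\begin{thm}\label{thm-classical}
Let $G_0\subset GL(n,\R)$ be an algebraic subgroup of finite type. Then
$G_0$--structures admit a natural Cartan connection if and only if
$G_0$ acts completely reducibly on $\R^n$.
\end{thm}
\begin{proof}
In the completely reducible case we use Theorem \ref{thm-main}. The
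torsion of the normal connection is the unique representative in
$\cN_1$ of the intrinsic torsion of the structure, so it depends
smoothly on parameters.

Conversely, suppose that a natural Cartan connection is given. For
$S\in\fm^*\otimes\mathfrak{gl}(\fm)$ consider the $G_0$--structure on
$\R^n$ generated by the coframe $\vartheta_S=e^{S(x)}dx$. Let
$\tau(S)\in\Lambda^2\fm^*\otimes\fm$ be the torsion at the origin of
the associated Cartan geometry. Then $\tau$ is smooth. It is
$G_0$--equivariant, because $g^*\vartheta_{g\cdot S}=g\circ\vartheta_S$
for $g\in G_0$. All $S\in\fm^*\otimes\fg_0$ define the same structure,
so the derivative $\tau'(0)$ vanishes on $\fm^*\otimes\fg_0$.

At the origin, $d\vartheta_S$ equals $\delta S$, where
$\delta S(X,Y)=S(X)Y-S(Y)X$. In the coframe $\vartheta_S$, the torsion
of any Cartan connection inducing the structure has the form
$d\vartheta_S+\gamma\wedge\vartheta_S$ for a $\fg_0$--valued one--form
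$\gamma$. Hence $\delta-\tau$ has values in
$B=\delta(\fm^*\otimes\fg_0)$. It follows that
$$
\lambda=\delta-\tau'(0):\fm^*\otimes\mathfrak{gl}(\fm)\to B
$$
is linear and $G_0$--equivariant, and that it agrees with $\delta$ on
$\fm^*\otimes\fg_0$.

If $G_0$ is not completely reducible, then its unipotent radical is
non--trivial, and we can choose $A$, $m$ and $\al$ as in Section
\ref{s3.2}. By Lemma \ref{lem-jordan}, $\al\otimes A$ lies in
$A^{m+2}(\fm^*\otimes\mathfrak{gl}(\fm))$, while $A^{m+2}B=0$. Thus
$\delta(\al\otimes A)=\lambda(\al\otimes A)=0$. This says that
$\al(X)AY=\al(Y)AX$ for all $X,Y\in\fm$, so $A=\al\otimes w$ for a
non--zero $w\in\fm$. But then $\al^{\otimes(j+1)}\otimes w$ is a
non--zero element of $\fg_j$ for each $j\geq0$, which contradicts
finite type.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} D.~V.~Alekseevsky and L.~David, \emph{Tanaka structures
(non holonomic $G$--structures) and Cartan connections},
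arXiv:1409.8405.

\bibitem{BHC} A.~Borel and Harish-Chandra, \emph{Arithmetic subgroups
of algebraic groups}, Ann. of Math. (2) \textbf{75} (1962), 485--535.

\bibitem{Cap} A.~\v Cap, \emph{On canonical Cartan connections
associated to filtered G--structures}, arXiv:1707.05627.

\bibitem{CDT} A.~\v Cap, B.~Doubrov and D.~The, \emph{On C--class
equations}, arXiv:1709.01130.

\bibitem{CS} A.~\v Cap and J.~Slov\'ak, \emph{Parabolic geometries I:
Background and general theory}, Math. Surveys Monogr. 154, Amer. Math.
Soc., 2009.

\bibitem{Che} C.~Chevalley, \emph{Th\'eorie des groupes de Lie, Tome
III}, Hermann, Paris, 1955.

\bibitem{DDZ1} N.~Day, B.~Doubrov and I.~Zelenko,
\emph{Symplectification of rank 2 distributions, normal Cartan
connections, and Cartan prolongations}, arXiv:2506.09232.

\bibitem{DDZ2} N.~Day, B.~Doubrov and I.~Zelenko, \emph{$G_2$ and the
maximally symmetric $(3,8)$ distribution with $6$--dimensional square},
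arXiv:2605.25910.

\bibitem{DZ} B.~Doubrov and I.~Zelenko, \emph{On local geometry of
non--holonomic rank 2 distributions}, J. London Math. Soc. (2)
\textbf{80} (2009), 545--566.

\bibitem{HK} J.~Hong and S.-Y.~Kim, \emph{Characterizations of smooth
projective horospherical varieties of Picard number one},
arXiv:2203.10313.

\bibitem{HM} J.~Hong and T.~Morimoto, \emph{Prolongations, invariants,
and fundamental identities of geometric structures}, arXiv:2203.05182.

\bibitem{Kim} S.-Y.~Kim, \emph{Geometric structures modeled on smooth
projective horospherical varieties of Picard number one},
arXiv:1610.01275.

\bibitem{Kru} B.~Kruglikov, \emph{On CR manifolds of CR dimension 1},
arXiv:2603.21441.

\bibitem{MMN} S.~Marini, C.~Medori and M.~Nacinovich, \emph{On some
classes of $\mathbb Z$--graded Lie algebras}, arXiv:1910.07896.

\bibitem{Mor} T.~Morimoto, \emph{Geometric structures on filtered
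manifolds}, Hokkaido Math. J. \textbf{22} (1993), 263--347.

\bibitem{Mos55} G.~D.~Mostow, \emph{Self--adjoint groups}, Ann. of
Math. (2) \textbf{62} (1955), 44--55.

\bibitem{Mos56} G.~D.~Mostow, \emph{Fully reducible subgroups of
algebraic groups}, Amer. J. Math. \textbf{78} (1956), 200--221.

\bibitem{Ta70} N.~Tanaka, \emph{On differential systems, graded Lie
algebras and pseudo--groups}, J. Math. Kyoto Univ. \textbf{10} (1970),
1--82.

\bibitem{Ta79} N.~Tanaka, \emph{On the equivalence problems associated
with simple graded Lie algebras}, Hokkaido Math. J. \textbf{8} (1979),
23--84.

\bibitem{Zel} I.~Zelenko, \emph{On Tanaka's prolongation procedure for
filtered structures of constant type}, SIGMA \textbf{5} (2009), 094.

\end{thebibliography}

\end{document}
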